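\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dir}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\begin{document}
\begin{frontmatter}
\title{About the Proper-Time Limit on Gravitationally Induced Neutrino Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the flavor amplitudes that a classical gravitational field can produce from the Dirac equation, given the longest proper time $d$ between source and detector. The redshift formula, evaluated at the best available proper time, is the exact limit on conversion for two flavors. For three flavors it remains so while $d\,(m_3-m_1)$ does not exceed a sharp constant lying between $2.50$ and $2.54$. For four or more it can fail however small $d$ is. Where it fails, metric perturbations of arbitrarily small amplitude suffice if the masses are nearly degenerate.
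\end{abstract}
\end{frontmatter}

Ahluwalia and Burgard \cite{AB1,AB2}, in an exchange with Bhattacharya, Habib and Mottola \cite{BHM}, interpreted the gravitationally induced oscillation phase as the redshift of a clock made of superposed mass eigenstates. To first order in the potential $\Phi$, the phase is $1+\Phi$ times its value without gravity. They also stressed that the wave function need not keep a single peak. The phase has since been computed in strong fields by integrating Stodolsky's expression \cite{Sto} along geodesics \cite{CF,FGKS}. Speed limits on flavor change in curved spacetime have been derived from such phases, or from effective Hamiltonians with finitely many levels \cite{BLLPS,Jha}. For clocks on prescribed histories, interference between different proper times is known to give effects that no single proper time reproduces \cite{Zych,Zeng,SY}. Closest to the present work, Franco and Eckstein \cite{FE} found that proper time limits the change of a two-valued internal label. Their statement concerns the causal order of a two-sheeted noncommutative geometry.

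Here we ask what remains of the redshift picture when the trajectory, the weak field and the expansion in the masses are all given up, and only the Dirac equation is kept. We state the answers first and prove them in the numbered notes that follow. We set $\hbar=c=1$, use the signature $(+,-,-,-)$, and write $\sinc x=(\sin x)/x$.

Consider first one mass eigenstate. Let $(M,g)$ be a four-dimensional globally hyperbolic spacetime with a spin structure. Let $\Sigma_0$ and $\Sigma_1$ be smooth spacelike Cauchy surfaces, the second to the future of the first. The equation
\[
(\Dir-m)\psi=0,\qquad \Dir=i\gamma^\mu\nabla_\mu ,
\]
carries data on $\Sigma_0$ to data on $\Sigma_1$ by an operator $S_m$. For real $m$ it is unitary in the product $\langle\chi,\psi\rangle=\int_\Sigma\bar\chi\gamma^\mu n_\mu\psi$. The source and the detector occupy open sets $O_0\subset\Sigma_0$ and $O_1\subset\Sigma_1$, and we put
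\begin{equation}
d=\sup\{\mbox{proper time along causal curves from $O_0$ to $O_1$}\}.
\end{equation}
We assume $0<d<\infty$. The emitted and detected modes $\psi,\chi$ are any spinors of norm one that vanish outside $O_0,O_1$ respectively. They may have any number of peaks. The amplitude, as a function of the mass, is
\begin{equation}
f(m)=\langle\chi,S_m\psi\rangle .
\end{equation}

A point clock on a worldline of length $\tau$ would give $e^{-im\tau}$. The exact replacement for this family of exponentials is the Bernstein class
\begin{equation}
\B_d=\{f\mbox{ entire}:\ |f(m)|\le e^{d\,|\mathrm{Im}\,m|}\}.
\end{equation}
By the Phragm\'en--Lindel\"of theorem, $\B_d$ consists of the entire functions of exponential type at most $d$ that are bounded by one on the real axis \cite{Boas}. It is invariant under real translations. By Vitali's theorem it is closed under pointwise limits on the real axis, and such limits are uniform on bounded sets.

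\begin{theorem}\label{t1}
\begin{itemize}
\item[(a)] In every spacetime, and for all modes, $f$ extends to a member of $\B_d$.
\item[(b)] Every member of $\B_d$ is a limit of amplitudes $f$ in metrics
\begin{equation}\label{bianchi}
\mathrm{d}s^2=\mathrm{d}t^2-\sum_{i=1}^3a_i(t)^2\,\mathrm{d}x_i^2
\end{equation}
on $\mathbb{R}\times\mathbb{T}^3$, with $O_0=\{t=0\}$ and $O_1=\{t=d\}$.
\item[(c)] Every member of $\B_d$ is also a limit of functions $\mu\mapsto f(\bar m+\mu)$, with $\bar m\to\infty$, in metrics (\ref{bianchi}) having $a_1=a_2=a_3=a$ and $\sup|a-1|\to0$. One may take $a=1$ near $t=0$ and $t=d$, and both modes to be positive-energy plane waves of mass $\bar m$.
\item[(d)] In every given spacetime, with given $O_0$ and $O_1$, the functions $e^{\mp i\mu d}$ are limits of $f(\bar m+\mu)$ for suitable modes as $\bar m\to\infty$.
\end{itemize}
\end{theorem}

Parts (a) and (b) say that the single number $d$ is the only restriction common to all geometries. Part (d) shows that it cannot be lowered in any one of them.

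We now superpose $N$ eigenstates of masses $m_1<\dots<m_N$, mixed by a unitary matrix $U$, and write $\Delta=m_N-m_1$. For flavors $\alpha\ne\beta$ the appearance probability is
\begin{equation}
P=\Big|\sum_jc_jf(m_j)\Big|^2,\qquad c_j=U_{\alpha j}^*U_{\beta j},\qquad \sum_jc_j=0 .
\end{equation}
No choice of vacuum enters.\footnote{In the quantized theory, $\sum_jc_jf(m_j)$ is the anticommutator of the annihilator of the detected mode with the creator of the emitted mode. Hence $P$ is the rise in the mean occupation of the detected mode when the emitted mode is filled instead of empty, the state of the other modes being the same.} The probability of finding flavor $\beta$ anywhere in $O_1$ is the supremum of $P$ over $\chi$, so all our bounds cover it too.

Let $P_{\max}(d)$ be the supremum of $P$ over all spacetimes, regions and modes with the given $d$. Theorem \ref{t1} evaluates it:
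\begin{equation}\label{pmax}
P_{\max}(d)=\sup_{f\in\B_d}\Big|\sum_jc_jf(m_j)\Big|^2 .
\end{equation}
The redshift picture, taken to all orders in the field, would instead give
\begin{equation}\label{pcl}
P_{\rm cl}(d)=\max_{|\tau|\le d}|F(\tau)|^2,\qquad F(\tau)=\sum_jc_je^{-im_j\tau}.
\end{equation}
This is the best that a clock can do on one worldline, or on a statistical mixture of worldlines. Negative $\tau$ describes antineutrinos. Clearly $P_{\rm cl}\le P_{\max}$, and both depend on the masses only through their differences.

\begin{theorem}\label{t2}
There is a constant $\ell_*$, given by Eq.~(\ref{lstar}) below and satisfying $2.50\le\ell_*<2.54$, for which the following hold.
\begin{itemize}
\item[(a)] For $N=2$, with mixing angle $\theta$, and for every $d$,
\begin{equation}\label{two}
P_{\max}=P_{\rm cl}=\sin^22\theta\,\sin^2\big(\tfrac12\min\{\Delta\,d,\pi\}\big).
\end{equation}
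\item[(b)] For $N=3$ and $\Delta\,d\le\ell_*$, every amplitude can be written
\begin{equation}\label{rep}
f(m_j)=A+B_+e^{-im_jd}+B_-e^{im_jd},\qquad |B_+|+|B_-|\le1,
\end{equation}
with $A,B_\pm$ independent of $j$. Consequently, for every mixing matrix,
\begin{equation}\label{three}
P_{\max}=P_{\rm cl}=\max\{|F(d)|^2,|F(-d)|^2\}.
\end{equation}
\item[(c)] The constant is sharp. For every $\ell>\ell_*$ there are three masses with $\Delta\,d<\ell$ and a real mixing matrix for which $P_{\max}>P_{\rm cl}$.
\item[(d)] For $N\ge4$, any distinct masses, and any $d$ with $0<\Delta\,d\le\pi$, there is a real mixing matrix for which $P_{\max}>P_{\rm cl}$.
\end{itemize}
\end{theorem}

To recover the result of \cite{AB2}, take a static field with $g_{00}=1+2\Phi$. Let $O_0$ and $O_1$ shrink to two events at one position, a short time $t$ apart. Then $d\to\sqrt{1+2\Phi}\;t+O(t^3)$, and the phase $\Delta\,d$ in Eq.~(\ref{two}) becomes $(1+\Phi+\dots)\,\Delta\,t$. The redshifted phase is thus the first term of a limit that no state of the clock can exceed, and which is approached by Theorem \ref{t1}(d). Three is the largest number of flavors for which this survives at short times for all mixings.

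Beyond the threshold the failure can be large. Take masses $\bar m-\delta,\bar m,\bar m+\delta$, flavor vectors $(1,1,1)/\sqrt3$ and $(1,1,-2)/\sqrt6$, and $d=2\pi/\delta$. No worldline of any length converts more than $9/16$. Flat spacetime does no better as $\bar m\to\infty$, whatever the state. Yet fields with $\Phi\equiv0$ and $\sup|a-1|\to0$ bring $P$ arbitrarily close to $8/9$.

The derivations are as follows.

\begin{enumerate}

\item \emph{Theorem \ref{t1}(a).}
We treat mass as the momentum along an auxiliary dimension. This device goes back to Klein \cite{Klein}, and the conjugacy of mass and proper time was developed by Greenberger \cite{Green}. On $M\times\mathbb{R}$, with metric $g-\mathrm{d}w^2$, consider
\begin{equation}\label{five}
(\Dir-i\partial_w)\Psi=0 .
\end{equation}
This product is globally hyperbolic, with Cauchy surface $\Sigma_0\times\mathbb{R}$ \cite{BEE}. The operator $-(\Dir+i\partial_w)(\Dir-i\partial_w)$ has the principal part $\Box_g-\partial_w^2$. We can therefore use the following theorem \cite{Muhl}. If the product of two first-order operators on a globally hyperbolic manifold is normally hyperbolic, then each of them has a unique smooth solution for smooth compactly supported data on a spacelike Cauchy surface. That solution is supported in the causal future and past of the data.

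Let $\psi,\chi$ be smooth with compact supports in $O_0,O_1$. Solve Eq.~(\ref{five}) with data $\psi(x)h(w)$, where $h\ge0$ is smooth, has integral one, and vanishes for $|w|\ge\eta$. A causal curve in $M\times\mathbb{R}$ projects to a causal curve in $M$, and the change of $w$ along it is at most the proper time of the projection. So $\Psi$ has bounded support in $w$ over each compact subset of $M$, and over $O_1$ it vanishes for $|w|>d+\eta$.

The field $\int e^{imw}\Psi\,\mathrm{d}w$ solves the Dirac equation of mass $m$. Its data are $\hat h(m)\psi$, where $\hat h(m)=\int e^{imw}h\,\mathrm{d}w$. Hence, for real $m$,
\[
\hat h(m)f(m)=\int_{-d-\eta}^{d+\eta}e^{imw}\,\langle\chi,\Psi(\cdot,w)\rangle\,\mathrm{d}w .
\]
The right side is entire, of type at most $d+\eta$. The left side is bounded by one, by unitarity. Thus $\hat hf\in\B_{d+\eta}$. As $\eta\to0$ we have $\hat h\to1$, so $f\in\B_d$. General modes follow by approximation in norm.

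\item \emph{Theorem \ref{t1}(b).}
Let $G\in\B_d$. We first replace $G$ by a trigonometric polynomial, using Lewitan's periodization \cite{Boas}. For even $n\ge4$ put $k_n=2d/n$ and
\[
\tilde G(m)=G\big((1-2/n)m\big)\sinc^2(k_nm/2),\qquad
G_n(m)=\sum_{r\in\mathbb{Z}}\tilde G(m+2\pi r/k_n).
\]
The identity $\sum_r\sinc^2(x+r\pi)=1$ gives $|G_n|\le1$. It also gives $G_n\to G$ on bounded intervals. The function $\tilde G$ is integrable and of type at most $d$, so the frequencies of $G_n$ are multiples of $k_n$ in $[-d,d]$. Therefore
\[
G_n(m)=e^{-imd}p(z),\qquad z=e^{2imd/n},
\]
where $p$ is a polynomial of degree at most $n$ with $|p|\le1$ on $|z|=1$.

Next we factor $p$, by the construction used in quantum signal processing \cite{Haah,MW}. The Fej\'er--Riesz theorem supplies a polynomial $q$ of degree at most $n$ with $|p|^2+|q|^2=1$ on the circle. Write $(p,q)^T=\sum_{r=0}^ny_rz^r$. The coefficient of $z^n$ in the identity just stated gives $y_0^\dagger y_n=0$. Choose $R_n\in SU(2)$ so that $R_n^{-1}y_0$ has only an upper component and $R_n^{-1}y_n$ only a lower one. Then $\mathrm{diag}(1,z^{-1})R_n^{-1}(p,q)^T$ is again a polynomial vector of unit length on the circle, now of degree at most $n-1$. Repeating this step, we find that $G_n(m)$ is the upper left entry of
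\begin{equation}\label{prod}
R_n\,e^{-i(md/n)\sigma_3}R_{n-1}\cdots R_1\,e^{-i(md/n)\sigma_3}R_0 ,
\end{equation}
with all $R_r\in SU(2)$ independent of $m$.

Finally we realize this product by a metric. In (\ref{bianchi}), with the periodic spin structure, the spinor $\phi=(a_1a_2a_3)^{1/2}\psi$ obeys
\[
i\partial_t\phi=\Big(m\gamma^0-i\sum_ia_i^{-1}\gamma^0\gamma^i\partial_i\Big)\phi .
\]
Take the $x_i$ to have period $2\pi$ and $\phi\propto e^{i(x_1+x_2)}$. In the Dirac representation, $\gamma^0\gamma^1,\gamma^0\gamma^2,\gamma^0$ act on the first and fourth components as $\sigma_1,\sigma_2,\sigma_3$. On these components the Hamiltonian is
\begin{equation}\label{control}
m\sigma_3+v_1(t)\sigma_1+v_2(t)\sigma_2,\qquad v_i=1/a_i ,
\end{equation}
and $v_1,v_2$ are arbitrary smooth positive functions.

Every element of $SU(2)$ has the form $e^{-i\theta_1\sigma_1}e^{-i\theta_2\sigma_2}e^{-i\theta_3\sigma_1}$ with all $\theta_i\ge0$. It is therefore produced by three short pulses in $v_1,v_2$. Two propagators differ in norm by at most the time integral of the norm of the difference of their Hamiltonians. So the propagator of (\ref{control}) tends to (\ref{prod}) as the pulses shorten and the $v_i$ between them tend to zero. The longest proper time from $t=0$ to $t=d$ is $d$ throughout.

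\item \emph{Theorem \ref{t1}(c).}
Fix smooth $v_1,v_2$ for which the upper left entry $g(m)$ of the propagator of (\ref{control}) approximates $G(m)$ on a large interval. Positivity is no longer needed, so we may cut the $v_i$ off near $t=0$ and $t=d$. Fix $\kappa>0$, and put $\Lambda=\sqrt{1+\kappa^2}$ and $\Omega=\Lambda\bar m$. For large $\bar m$ define
\begin{equation}\label{weak}
\frac1{a(t)}=1+\frac{2\Lambda}{\kappa\bar m}\,b(t),\qquad b=v_1\cos2\Omega t-v_2\sin2\Omega t .
\end{equation}
Take the wave $e^{i\kappa\bar mx_1}$, on a torus that accommodates it. In terms of the rotated matrices $\sigma_3'=(\sigma_3+\kappa\sigma_1)/\Lambda$ and $\sigma_1'=(\sigma_1-\kappa\sigma_3)/\Lambda$, the Hamiltonian for the mass $\bar m+\mu$ is
\[
\Omega\sigma_3'+\frac\mu\Lambda(\sigma_3'-\kappa\sigma_1')+2b\,(\sigma_1'+\kappa\sigma_3').
\]
Pass to the interaction picture of the first term. This replaces $\sigma_1'$ by $\sigma_1'\cos2\Omega t-\sigma_2\sin2\Omega t$. The resulting Hamiltonian is bounded uniformly in $\bar m$. By the Riemann--Lebesgue lemma it converges weakly, as $\bar m\to\infty$, to
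\[
(\mu/\Lambda)\,\sigma_3'+v_1\sigma_1'+v_2\sigma_2 .
\]
Each term of the Dyson series therefore converges, and the series has a common summable majorant. Choose for both modes the positive-energy spinor, $\sigma_3'=1$, and absorb $e^{-i\Omega d}$ in $\chi$. Then $f(\bar m+\mu)\to g(\mu/\Lambda)$, while $a-1=O(1/\bar m)$. A diagonal sequence with $\kappa\to0$ and $g\to G$ completes the proof.

\item \emph{Theorem \ref{t1}(d).}
Here the usual WKB construction \cite{RK} suffices, once caustics are avoided. We use standard facts about the Lorentzian distance in a globally hyperbolic spacetime \cite{BEE}. Fix $0<\eta<d$. There is a point $x\in O_0$ whose distance to all points of some open subset of $O_1$ exceeds $d-\eta$. Each unit future vector at $x$ determines the point where its geodesic meets $\Sigma_1$, and this map is smooth. By Sard's theorem the open subset contains a regular value $y$.

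A longest geodesic from $x$ to $y$ exists, and its length $\tau$ lies in $(d-\eta,d]$. It has no interior point conjugate to $x$ because it is longest, and $y$ is not conjugate to $x$ because it is a regular value. The geodesic proper time $T$ from a slightly earlier point of the same geodesic is then smooth near the segment. The field $\xi=\nabla T$ is geodesic and of unit length.

Solve $2\nabla_\xi\zeta+(\nabla\!\cdot\xi)\zeta=0$ with $\xi_\mu\gamma^\mu\zeta=\zeta$, for a smooth spinor $\zeta$ supported in a thin tube of these geodesics. Take the tube so thin that it meets $\Sigma_0$ inside $O_0$ and $\Sigma_1$ inside $O_1$, with $T$ varying by less than $\eta$ on each end. The transport equation conserves the current $\bar\zeta\gamma^\mu\zeta$, so $\zeta$ can be given norm one on both surfaces. It also says that $(1+\xi_\mu\gamma^\mu)\Dir\zeta=0$. Hence
\[
(\Dir-m)\Big[e^{-imT}\Big(\zeta+\frac{\Dir\zeta}{2m}\Big)\Big]=\frac{e^{-imT}}{2m}\,\Dir^2\zeta .
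\]
Pair this with an exact solution of norm one and use Gauss's theorem. The exact solution has the same norm on every leaf of a Cauchy foliation, so its $L^2$ norm on the tube is bounded independently of $m$. It follows that
\[
S_m\big(e^{-imT}\zeta|_{\Sigma_0}\big)=e^{-imT}\zeta|_{\Sigma_1}+O(1/m).
\]
Take for $\psi$ and $\chi$ the restrictions of $e^{-i\bar mT}\zeta$ to the two surfaces. Then
\[
|f(\bar m+\mu)-e^{-i\mu\tau}|\le2|\mu|\eta+O(1/\bar m).
\]
Let $\bar m\to\infty$ and then $\eta\to0$. Charge conjugation of both modes replaces $f$ by its complex conjugate on the real axis, and gives the other sign.

\item \emph{A sampling formula, and Theorem \ref{t2}(a).}
In notes 5--9 we rescale to $d=1$ and write $u_j=m_jd$. The $u_j$ may be translated together at will. If $\sum_jb_j\sin u_j=0$, then for every $f\in\B_1$
\begin{equation}\label{samp}
\sum_jb_jf(u_j)=\sum_{k\in\mathbb{Z}}f(k\pi)\sum_jb_j\sinc(u_j-k\pi).
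\end{equation}
Indeed, the sampling theorem gives this for $f((1-\epsilon)u)\sinc(\epsilon u)$, which is square integrable and of type at most one. The inner sum equals $(-1)^k\sum_jb_j\sin u_j/(u_j-k\pi)$, and is $O(k^{-2})$ by the hypothesis. Dominated convergence allows $\epsilon\to0$. Obtaining sharp inequalities from the signs in such a formula is the method of M.~Riesz and Boas \cite{Boas}.

For two masses with $\ell=u_2-u_1<\pi$, place the nodes at $(\pi\mp\ell)/2$ and take $(b_1,b_2)=(1,-1)$. The inner sum is
\[
(-1)^k\,\frac{\ell\cos(\ell/2)}{(u_1-k\pi)(u_2-k\pi)},
\]
which has the sign of $\cos k\pi$. So $f=\cos$ is extremal, and $|f(u_1)-f(u_2)|\le2\sin(\ell/2)$. This is Bernstein's classical inequality for differences. For $\ell\ge\pi$ we use the trivial bound $2$. Both bounds are attained by an exponential $e^{-i\tau u}$ with $|\tau|\le1$. Since $|c_1|=|c_2|=\frac12|\sin2\theta|$, Eq.~(\ref{two}) follows.

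\item \emph{Theorem \ref{t2}(b).}
Consider the plane curve $\Gamma(x)=(\sin x,\sinc x)$, and define
\begin{equation}\label{lstar}
\begin{aligned}
W(x,y)&=\det\big(\Gamma'(x),\,\Gamma(y)-\Gamma(x)\big),\\
\ell_*&=\inf\{|y-x|:\ W(x,y)>0\}.
\end{aligned}
\end{equation}
Thus $\ell_*$ measures how soon the curve can cross one of its own tangents. Note 7 shows that $\ell_*<\pi$.

For functions $g,h$ of $u$, let $[g,h]$ be the determinant with rows $(1,g(u_j),h(u_j))$, $j=1,2,3$. Put
\[
D(x)=[\sin(u+x),\sinc(u+x)],\qquad D_0=[\sin(u+x),\cos(u+x)].
\]
The second determinant does not depend on $x$. It is negative for $u_3-u_1<2\pi$, because the circle $(\sin u,\cos u)$ is traversed clockwise. Apply Eq.~(\ref{samp}) at the nodes $u_j+x$, with the cofactors of the last column as the $b_j$. This gives
\begin{equation}\label{detsamp}
[\sin(u+x),f]=\sum_k(-1)^kD(x-k\pi)\,f(k\pi-x).
\end{equation}
The choice $f=\cos(u+x)$ shows that $\sum_kD(x-k\pi)=D_0$.

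We claim that $D\le0$ everywhere when $u_3-u_1\le\ell_*$. Put $x_j=u_j+x$. By the definition of $\ell_*$ and continuity, $W\le0$ on $[x_1,x_3]^2$. The tangent $\Gamma'$ never vanishes. The chord $C(y)=\Gamma(y)-\Gamma(x_1)$ does not vanish for $x_1<y\le x_3$, because $\Gamma$ repeats a value only at the nonzero multiples of $\pi$.

Let $\vartheta(y)$ be the continuous angle from $\Gamma'(x_1)$ to $C(y)$, starting at zero. Then $\vartheta'=W(y,x_1)/|C|^2\le0$, and $\sin\vartheta\le0$ because $W(x_1,y)\le0$. So $\vartheta$ is nonincreasing and stays in $[-\pi,0]$. Hence $D(x)=\det(C(x_2),C(x_3))\le0$, as claimed.

Equation (\ref{detsamp}) now gives $|[\sin(u+x),f]|\le|D_0|$ for all $x$ and all $f\in\B_1$. Since $D_0\neq0$, the three values $f(u_j)$ can be written uniquely as $A+B_+e^{-iu_j}+B_-e^{iu_j}$. Then
\[
[\sin(u+x),f]=D_0\,(B_+e^{ix}+B_-e^{-ix}),
\]
and maximizing the modulus over $x$ yields $|B_+|+|B_-|\le1$. This is Eq.~(\ref{rep}). As $\sum_jc_j=0$, the appearance amplitude is $B_+F(d)+B_-F(-d)$. Equation (\ref{three}) follows.

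\item \emph{The value of $\ell_*$.}
Explicitly,
\[
x^2W=\sin x\,(\sin y-\sin x)-x(y-x)\cos x\,\sinc y .
\]
The set where $W>0$ is open and invariant under $(x,y)\to(-x,-y)$. We may therefore assume that $x>0$ and that neither point is a multiple of $\pi$. We also take $|y-x|<\pi$, which the example at the end of this note justifies. Put $Q(y)=\cos y/\sinc^2y$. Then
\[
Q'(y)=-\frac{y\,[\,y(1+\cos^2y)-2\sin y\cos y\,]}{\sin^3y},\qquad
\frac{\partial}{\partial y}\frac{x^2W}{\sin y}=\frac{\sin^2x}{y^2}\,[Q(y)-Q(x)].
\]
The bracket in $Q'$ is positive for $y>0$. There are three cases.

Suppose $x$ and $y$ lie between the same consecutive multiples of $\pi$, where the sine has sign $s$. Then $sQ$ decreases there. So $s\,x^2W/\sin y$ has its maximum, zero, at $y=x$, and $W\le0$.

Suppose $y<0<x$. Then
\[
x^2W=|\sin y|\,(x\cos x-\sin x)+x^2\cos x\,\sinc y-\sin^2x\le0,
\]
because $x\cos x<\sin x$ and $Q(x)<Q(0)=1$ on $(0,\pi)$.

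Otherwise a positive multiple $k\pi$ separates $x$ from $y$. Put $\varepsilon=\pi-|x-k\pi|$ and $\varepsilon'=|y-k\pi|$, so that $\ell=|y-x|=\pi-\varepsilon+\varepsilon'$ and $\varepsilon'<\varepsilon$. Then
\begin{equation}\label{H}
x^2W=\sin\varepsilon'\,(K\cos\varepsilon-\sin\varepsilon)-\sin^2\varepsilon,\qquad
K=\frac{\ell x}{y}\le\ell\Big(1+\frac{\ell}{\pi-\varepsilon'}\Big).
\end{equation}
This can be positive only if $\varepsilon<\pi/2$ and $K\cos\varepsilon>\sin\varepsilon$, which we now assume.

Let $\ell\le5/2$, so that $\varepsilon-\varepsilon'>0.64$. If $\varepsilon'\le0.64$, then $K\le5$. With $r=\tan\varepsilon$ we have $\sin\varepsilon'\le\sin(\varepsilon-0.64)\le(0.803\,r-0.597)\cos\varepsilon$. Hence
\[
\frac{x^2W}{\cos^2\varepsilon}\le(0.803\,r-0.597)(5-r)-r^2=-1.803\,r^2+4.612\,r-2.985 .
\]
The discriminant is negative, so $W<0$. If instead $\varepsilon'>0.64$, then $\varepsilon>1.28$, whence $\cos\varepsilon<0.29$ and $\sin\varepsilon>0.95$. Also $K<6.5$. Thus $K\cos\varepsilon<2\sin\varepsilon$, and again $W<0$. This proves $\ell_*\ge2.50$.

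For the upper bound take $x=2\pi-0.9$ and $y=\pi-0.29$. Then $K>4.779$, $\cos\varepsilon>0.6216$, $\sin\varepsilon<0.7834$ and $\sin\varepsilon'>0.2859$. Equation (\ref{H}) gives $x^2W>0.625-0.614>0$. Hence $\ell_*\le\pi-0.61<2.54$.

\item \emph{An interior proper time is never optimal.}
Let the $c_j$ be real and not all zero, with $\sum_jc_j=0$. Let $u_N-u_1\le\pi$ and $|\tau|<1$. We show that some $f\in\B_1$ has $|\sum_jc_jf(u_j)|>|F(\tau)|$.

Put $c_j'=e^{i\varphi}c_je^{-i\tau u_j}$, with $\varphi$ chosen so that $\sum_jc_j'=|F(\tau)|$. Two of the $c_j$ have opposite signs, and the phases $\tau u_j$ differ by less than $\pi$. So some $c_l'$ is not a nonnegative real number. We can then choose $\omega\in\{-1,i,-i\}$ with $\mathrm{Re}(\omega c_l')>0$. Let $L$ be the real polynomial of degree $N-1$ with $L(u_j)=\delta_{jl}$, and put
\[
q(u)=L(u)^2\sinc^{2N}\Big(\frac{(1-|\tau|)(u-u_l)}{2N}\Big).
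\]
This function is of type at most $1-|\tau|$. On the real axis it is nonnegative and bounded, by $q_0$ say. Since $\mathrm{Re}\,\omega\le0$,
\[
f(u)=e^{-i\tau u}\,\frac{1+\epsilon\,\omega\,q(u)}{\sqrt{1+\epsilon^2q_0^2}}
\]
belongs to $\B_1$ for $\epsilon>0$. It gives $|\sum_jc_jf(u_j)|\ge|F(\tau)|+\epsilon\,\mathrm{Re}(\omega c_l')-O(\epsilon^2)$, which exceeds $|F(\tau)|$ for small $\epsilon$.

\item \emph{Theorem \ref{t2}(c) and (d).}
Every nonzero real vector $c$ with zero sum is proportional to one that comes from a mixing matrix. Indeed, if $\sum_j|c_j|=1$, the rows $\sqrt{|c_j|}$ and $\mathrm{sgn}(c_j)\sqrt{|c_j|}$ are orthonormal and can be completed to an orthogonal matrix. By note 8 it is enough to find such a $c$, with $u_N-u_1\le\pi$, for which $P_{\max}$ exceeds both endpoint values $|F(\pm1)|^2$.

For (d), the three real equations $\sum_jc_j=\sum_jc_j\cos u_j=\sum_jc_j\sin u_j=0$ have a nonzero solution when $N\ge4$. Then $F(\pm1)=0$. But $F$ does not vanish identically on $[-1,1]$, so $P_{\max}>0$.

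For (c) we may assume $\ell<\pi$. Choose $x,y$ with $|y-x|<\ell$ and $W(x,y)>0$. Take as nodes $x,x+\eta,y$, in increasing order, with $\eta>0$ small. That order is a cyclic permutation of the one written, so $D(0)=\eta W(x,y)+O(\eta^2)>0$. Define $c$ by $\sum_jc_jh(u_j)=[\sin u,h]$. Its sum is zero, and $|F(\pm1)|=|D_0|$.

For $0<\epsilon\le1/2$ the function
\[
f(u)=\frac{\cos u-\epsilon\sinc u}{\sqrt{1+\epsilon^2}}
\]
lies in $\B_1$. For $|u|\ge1$ the bound $|f|\le1$ is the Cauchy--Schwarz inequality, and for $|u|\le1$ the numerator lies between $0$ and $1$. Since $D_0<0<D(0)$,
\[
\Big|\sum_jc_jf(u_j)\Big|=\frac{|D_0|+\epsilon D(0)}{\sqrt{1+\epsilon^2}}>|D_0|
\]
for small $\epsilon$. This completes the proof of Theorem \ref{t2}.

The general question of when such a functional attains its norm on an exponential is the subject of Gorin's theory of universal symbols \cite{Gorin}. We have not met the three-point threshold $\ell_*$ in the literature.

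\item \emph{The example.}
Here $c=(1,1,-2)/\sqrt{18}$ and the masses are $\bar m+\mu_j$, with $\mu_j=-\delta,0,\delta$. With $x=\cos\delta\tau$,
\[
|F(\tau)|^2=(10-2x-8x^2)/18\le9/16 .
\]

In flat spacetime, between $t=0$ and $t=d$, each momentum $\vec p$ evolves by $\sum_\pm\Pi_\pm e^{\mp iEd}$. Here $E=\sqrt{\vec p^{\,2}+m^2}$, and $\Pi_\pm$ are the energy projectors. Both $\|\partial_m\Pi_\pm\|$ and $\partial_m^2E$ are at most $1/m$, uniformly in $\vec p$. Up to $O(1/\bar m)$, the operator $\sum_jc_jS_{m_j}$ therefore acts on each energy eigenspace of mass $\bar m$ as a phase times $F(\pm\bar md/E)$. So $P\le9/16+O(1/\bar m)$ for all modes.

On the other hand, take
\[
G(\mu)=\sum_j\mathrm{sgn}(c_j)\,\sinc^2\big(\pi(\mu-\mu_j)/\delta\big).
\]
This function is bounded by one and has type $2\pi/\delta=d$. It gives $|\sum_jc_jG(\mu_j)|^2=(\sum_j|c_j|)^2=8/9$, the largest value allowed by $|f|\le1$. By Theorem \ref{t1}(c), this value is approached in the fields (\ref{weak}).

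\item \emph{Two further consequences.}
Total conversion obeys the redshift bound for any $N$, as long as $\Delta\,d\le\pi$. Put $w_j=|U_{\alpha j}|^2$, and let $\psi_j$ be the restriction of $S_{m_j}\psi$ to $O_1$. The probability of finding a flavor other than $\alpha$ there is
\[
\sum_jw_j\|\psi_j\|^2-\Big\|\sum_jw_j\psi_j\Big\|^2=\sum_{j<k}w_jw_k\|\psi_j-\psi_k\|^2 .
\]
By note 5 this is at most $4\sum_{j<k}w_jw_k\sin^2[(m_k-m_j)d/2]$, the value for a point clock that has run for the time $d$.

If both modes are left-handed, the relation $S_{-m}=\gamma_5S_m\gamma_5$ makes $f$ even. Bernstein's inequality $|f''|\le d^2$ \cite{Boas} then gives $|f'(m)|\le d^2|m|$. For two flavors we obtain in addition
\[
P\le\sin^22\theta\,\big[(m_2^2-m_1^2)\,d^2/4\big]^2 .
\]

\end{enumerate}

The scope of these results should be kept in mind. The neutrinos are Dirac test fields, and matter effects are absent. For an ultrarelativistic beam from a macroscopic source, $d$ is far longer than the proper time of a typical neutrino, so the bounds hold but are far from saturated. The metrics in notes 2 and 3 are not required to satisfy an energy condition. Those of Eq.~(\ref{weak}) are small in amplitude but not in curvature, since they oscillate at the pair frequency $2\Omega$. It remains open how much of the excess over $P_{\rm cl}$ survives under a bound on the curvature.

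In summary, gravity can give a Dirac amplitude essentially any dependence on mass that is bounded by one and band-limited to the longest proper time between source and detector, and no other. The redshift interpretation of \cite{AB2} thereby becomes an exact, optimal limit for two flavors, and for three flavors up to $\Delta\,d=\ell_*$. Beyond that threshold, or with a fourth flavor, it is no longer a limit for all masses and mixings.

\end{document}
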